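\documentclass{article}
\usepackage{amssymb,amsthm,amsmath,enumitem}
\def\so{\mathop{\rm so}}
\def\Fn{\mathop{\rm Fn}}
\def\C{{\mathfrak c}}
\def\B{{\mathfrak b}}
\def\G{{\mathbb G}}
\def\HH{{\mathbb H}}
\def\PP{{\mathbb P}}
\def\QQ{{\mathbb Q}}
\def\RR{{\mathbb R}}
\def\N{{\mathcal N}}
\def\U{{\mathcal U}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{question}{Question}
\setlist[enumerate,1]{label={\rm(\arabic*)},ref={(\arabic*)}}
\title{The least size of a sequential group of intermediate order}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
For every regular uncountable cardinal $\lambda$ it is consistent that no sequential group of size less than $\lambda$ has an intermediate sequential order, while every intermediate order is attained by a group of size $\lambda$. For $\lambda=\omega_1$ it suffices to add more than continuum many Cohen reals to an arbitrary model. We also answer two questions of A.~Shibakov about sequential groups in the Cohen model.
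\end{abstract}

\section{Introduction}
The familiar sequential groups are Fr\'echet or have sequential order $\omega_1$. P.~Nyikos~\cite{Ny} asked whether an {\it intermediate\/} order, one strictly between $1$ and $\omega_1$, can occur. The answer depends on set theory. A.~Shibakov used CH to construct countable groups of every countable order~\cite{S2}. Building on~\cite{HRG}, he later found a model with no groups of intermediate order~\cite{S1}. Under $\diamondsuit$ every order is attained by a countably compact group~\cite{SS}, whereas the Invariant Ideal Axiom makes every countable sequential group metrizable or $k_\omega$~\cite{HS}.

The closest earlier result is the main theorem of~\cite{S}. There $\omega_2$ Cohen reals are added to a model of $\diamondsuit$. The extension has no countable group of intermediate order, but it has a group of size $\omega_1$ and order $2$. A modification giving other orders is sketched. Thus the least size of a group of intermediate order can be $\omega$ or $\omega_1$. To our knowledge no larger value was known to be possible.

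We prove that every regular uncountable $\lambda$ is a possible value, for all intermediate orders at once (Theorem~\ref{main}). The model excludes all groups of intermediate order and pseudocharacter less than $\lambda$, whatever their size. In the Cohen case no assumption on the ground model is needed, and both questions of~\cite{S} are answered (Theorem~\ref{cohen}). Singular values of $\lambda$ remain open.

Section~\ref{small} decomposes an open set according to the conditions that force points into it. This idea is due to D.~Barman and A.~Dow~\cite{BD} and was applied to groups in~\cite{S}. In Section~\ref{big} new convergent sequences are kept independent of the old compact sets, as in~\cite{S} and~\cite{SS}. The sequential order, however, is witnessed by a chain of dense subgroups and not by a compact subspace.

\section{Definitions and terminology}
We refer to~\cite{Ku} for forcing and to~\cite{AT} for topological groups. Groups are Hausdorff, and are not assumed abelian before Section~\ref{big}. Throughout, $\lambda$ is a regular uncountable cardinal.

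For a subset $A$ of a space $X$ put $[A]_0=A$, let $[A]_{\gamma+1}$ be the set of limits of sequences in $[A]_\gamma$, and take unions at limit ordinals. The space is {\it sequential\/} if $[A]_{\omega_1}=\overline A$ for all $A$. In that case $\so(X)$ is the least $\gamma$ with $[A]_\gamma=\overline A$ for all $A$, and $X$ is {\it Fr\'echet\/} if $\so(X)\le1$. The pseudocharacter of a group $G$ is denoted by $\psi(G)$. Note that $\psi(G)\le|G|$.

A {\it prenorm\/} on a boolean group is a function $\nu$ into $[0,1]$ with $\nu(0)=0$ and $\nu(a+b)\le\nu(a)+\nu(b)$. Every family of prenorms generates a group topology. We write $\sum^nB$ for $B+\dots+B$ with $n$ summands.

All generic extensions below are ccc. A poset is {\it Knaster\/} if every uncountable set of conditions has an uncountable pairwise compatible subset. Finite support iterations and products preserve this property.

\begin{definition}
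An extension $W\subseteq W'$ is {\it $\lambda$-small\/} if every sequence of fewer than $\lambda$ ordinals in $W'$ lies in a model $W[\HH]\subseteq W'$, where $\HH$ is generic over $W$ for a poset of size less than $\lambda$.
\end{definition}

The next lemma collects some standard facts.

\begin{lemma}\label{smallext}
\begin{enumerate}
\item A composition of two $\lambda$-small extensions is $\lambda$-small.
\item A ccc poset gives a $\lambda$-small extension if each set of fewer than $\lambda$ conditions lies in a complete suborder of size less than $\lambda$.
\item A finite support iteration of ccc posets of size less than $\lambda$ gives a $\lambda$-small extension.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Let the models be $W\subseteq W'\subseteq W''$, and let the given sequence lie in $W'[\HH]$. The poset for $\HH$, together with the values its conditions decide for the sequence, is coded by fewer than $\lambda$ ordinals. It therefore lies in some $W[\HH']\subseteq W'$ as in the definition, and the sequence lies in $W[\HH'][\HH]$.

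(2) A name for the sequence needs fewer than $\lambda$ conditions.

(3) We may assume that the $i$-th iterand is a preorder on an ordinal below $\lambda$ and that conditions are finite functions with ordinal values. The $i$-th preorder has a name that uses only a set $I_i\subseteq i$ of fewer than $\lambda$ coordinates. Suppose $I_i\subseteq I$ for all $i\in I$. Then the conditions supported by $I$ form a complete suborder. This follows by induction on the length, since at each $i\in I$ the same poset is iterated over the suborder and over the full iteration. Every set of fewer than $\lambda$ coordinates lies in such an $I$ of size less than $\lambda$, so (2) applies.
\end{proof}

We use the following case of Koppelberg's characterization of Cohen algebras.

\begin{lemma}[\cite{Ko}, see also \cite{BJZ}]\label{kopp}
Let $\PP$ be the union of a continuous increasing $\omega_1$-chain of countable complete suborders. Then $\PP$ is ccc, and $\PP\times\Fn(\kappa,2)$ is forcing equivalent to $\Fn(\kappa,2)$ for every $\kappa\ge\omega_1$.
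\end{lemma}

A {\it fan\/} in a group $G$ is a family of one-to-one sequences $C_n=\{c_{n,k}:k\in\omega\}$, $n\in\omega$, converging to the unit $1$, such that
$$1\notin\overline{\{c_{n,k}:n\in\omega,\ k\le f(n)\}}\quad\text{for every }f\in\omega^\omega.$$
The next lemma is essentially known; compare~\cite{Ny} and~\cite{S1}.

\begin{lemma}\label{fan}
A sequential group $G$ that is not Fr\'echet and has $\psi(G)<\B$ contains a fan.
\end{lemma}
\begin{proof}
There is a set $A$ with $1\in[A]_2\setminus[A]_1$. Choose $x_n\in[A]_1\setminus A$ converging to $1$, and one-to-one sequences $\langle x_{n,k}:k\in\omega\rangle$ in $A$ converging to $x_n$. Put $c_{n,k}=x_n^{-1}x_{n,k}$. Call a sequence $\langle c_{n_i,k_i}:i\in\omega\rangle$ {\it diagonal\/} if $n_i\to\infty$. No diagonal sequence converges to $1$, since then $x_{n_i,k_i}\to1$.

Take fewer than $\B$ closed neighborhoods of $1$ with intersection $\{1\}$. After removing finitely many terms from each $C_n$, we may assume that each of these neighborhoods contains all but finitely many $C_n$. A diagonal sequence can now converge only to $1$, so none converges. Hence each set $\{c_{n,k}:k\le f(n)\}$ is sequentially closed, and therefore closed.
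\end{proof}

\section{Groups of small pseudocharacter}\label{small}
Given a fan in $G$, let $H$ be the countable subgroup it generates. Call $N\subseteq H$ {\it thin\/} if there is an $m$ such that $N\cap hC_n$ is finite for all $h\in H$ and $n\ge m$. Left translates of thin sets by elements of $H$ are thin. Thinness does not mention the topology and is absolute. A family $\N$ {\it captures\/} a set $S$ if $S\setminus N$ is finite for some $N\in\N$.

\begin{lemma}\label{tree}
Let $G$ be a sequential group with a fan. Suppose that a family $\N$ of fewer than $\B$ thin sets captures every infinite $S\subseteq H$ that converges in $G$. Then $\so(G)=\omega_1$.
\end{lemma}
\begin{proof}
Let $m_N$ witness that $N\in\N$ is thin. Choose $f_N:H\times\omega\to\omega$ so that $hc_{n,k}\notin N$ whenever $n\ge m_N$ and $k\ge f_N(h,n)$. Let $g$ dominate each $f_N$ outside a finite set.

Fix a bijection $s\mapsto n(s)$ of $\omega^{<\omega}$ onto $\omega$ that lists each node after its predecessors. Put $x_\varnothing=1$. By recursion on $n(s)$ choose a {\it row\/}
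$$R_s=\{x_sc_{n(s),k}:k\ge k_s\},\qquad k_s\ge g(x_s,n(s)),$$
that misses $1$ and all earlier rows, and enumerate it without repetitions as $\{x_{s^\frown k}:k\in\omega\}$. This is possible because the earlier rows converge to points other than $x_s$. Each $N\in\N$ meets only finitely many rows. So every one-to-one sequence of points $x_t$ that converges in $G$ has infinitely many terms in one row $R_s$, and its limit is $x_s$.

Let $\gamma<\omega_1$. By induction on $\gamma$ there is a well-founded tree $T\subseteq\omega^{<\omega}$, with rank function $r$, such that $r(\varnothing)=\gamma+1$ and, for every nonterminal $s\in T$, all $s^\frown k$ are in $T$ and $r(s^\frown k)$ is nondecreasing in $k$. Put $A=\{x_s:s\in T,\ r(s)=0\}$. Then $1\in\overline A$. The previous paragraph gives, by induction on $\beta$,
$$[A]_\beta\subseteq\{x_s:s\in T,\ r(s)\le\beta\}.$$
Hence $1\notin[A]_\gamma$.
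\end{proof}

Let $(\mathrm R_\lambda)$ be the following property of a model $V'$. Suppose $x\in V'$ is a real and $\Phi\in V'$ assigns a real to each family of fewer than $\lambda$ reals. Then there is an inner model $W\ni x$ with the same cardinals such that $\Phi(\N)\in W$ for every such family $\N\in W$, the extension $W\subseteq V'$ is $\lambda$-small, and $V'$ contains a Cohen real over $W$.

\begin{lemma}\label{reflect}
\begin{enumerate}
\item Assume $\lambda^{<\lambda}=\lambda$. Every finite support iteration of length $\lambda^+$ of ccc posets of size less than $\lambda$, cofinally many of them Cohen forcing, forces $(\mathrm R_\lambda)$.
\item If $\kappa>\C$ then $\Fn(\kappa,2)$ forces $(\mathrm R_{\omega_1})$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Each intermediate model $V_\delta$, $\delta<\lambda^+$, contains at most $\lambda$ relevant families. If $\delta$ has cofinality $\lambda$, each of them appears at an earlier stage. Hence some $V_\delta$ contains $x$ and is closed under $\Phi$. Apply Lemma~\ref{smallext} to the rest of the iteration.

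(2) In the ground model build an increasing chain $\langle I_i:i<\omega_1\rangle$ of subsets of $\kappa$ of size $\C$. Let $I_0$ support a name for $x$. Let $I_{i+1}$ support a name for $\dot\Phi(\dot\N)$ whenever $\dot\N$ is given by one of the $\C$ nice $\Fn(I_i,2)$-names for a countable sequence of reals. Take for $W$ the extension by the coordinates in $\bigcup_iI_i$.
\end{proof}

\begin{lemma}\label{none}
In a model of $\B\ge\lambda$ with $(\mathrm R_\lambda)$, every sequential group that contains a fan has order $\omega_1$. In particular, no sequential group of pseudocharacter less than $\lambda$ has an intermediate order.
\end{lemma}
\begin{proof}
Suppose $G$ has a fan and $\so(G)<\omega_1$. Identify $H$ with $\omega$. By Lemma~\ref{tree}, for each family $\N$ of fewer than $\lambda$ thin sets there is an infinite $\Phi(\N)\subseteq H$ that converges in $G$ and is not captured by $\N$. Take $W$ from $(\mathrm R_\lambda)$ containing the operation of $H$ and the array $\langle c_{n,k}\rangle$. Let $f\in\omega^\omega$ be Cohen over $W$. Choose a closed neighborhood $U$ of $1$ such that $c_{n,k}\notin U^{-1}U$ whenever $k\le f(n)$.

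Every $N\subseteq U\cap H$ that belongs to $W$ is thin. Otherwise choose in $W$, for infinitely many $n$, an $h_n\in H$ with $N\cap h_nC_n$ infinite and a $k_n$ with $h_nc_{n,k_n}\in N$. Then $h_n\in\overline N\subseteq U$, so $c_{n,k_n}\in U^{-1}U$. Thus $f(n)<k_n$ for all these $n$, which is impossible for a Cohen real.

The set $U\cap H$ lies in some $W[\HH]$, where $\HH$ is generic for a poset $\QQ\in W$ of size less than $\lambda$. Let $\dot U$ be a name for it, and define in $W$
$$N_p=\{h\in H:p\Vdash h\in\dot U\},\qquad
\N=\{hN_p:h\in H,\ p\in\QQ,\ N_p\text{ is thin}\}.$$
Then $S=\Phi(\N)$ is in $W$. Since $S$ converges, there are an $h\in S$ and a cofinite $S'\subseteq S$ with $h^{-1}S'\subseteq U$. As $h^{-1}S'\in W$, some $p\in\HH$ forces $h^{-1}S'\subseteq\dot U$. Now $h^{-1}S'\subseteq N_p\subseteq U$, so $N_p$ is thin and $\N$ captures $S$, a contradiction.

The last assertion follows from Lemma~\ref{fan}.
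\end{proof}

\section{A group of size $\lambda$}\label{big}
Fix $1<\alpha<\omega_1$. Assume that in the ground model $V$ the order $([\lambda]^\omega,\subseteq)$ has a cofinal subset of size $\lambda$. This is true under GCH, and is always true for $\lambda=\omega_1$.

Let $G=[\lambda]^{<\omega}$ with symmetric difference as addition, and write $G_I=[I]^{<\omega}$. For $\eta<\lambda$ choose $z_\eta\in G_\eta$ and an ordinal $\ell(\eta)\le\alpha$ that is zero or a successor. Do this so that every pair $(z,\ell)$, with $z\in G$ and $\ell$ such an ordinal, occurs for unboundedly many $\eta$. For $-1\le\gamma\le\alpha+1$ put
$$\Delta_\gamma=\{g\in G:\ell(\eta)\le\gamma\text{ for all }\eta\in g\}.$$
Then $\Delta_{-1}=\{0\}$, $\Delta_\alpha=G$, and $\Delta_\gamma\ne G$ for $\gamma<\alpha$. The chain is continuous at limit ordinals. Put $y_\eta=\{\eta\}+z_\eta$, and let $Y_\xi$ be the span of $\{y_\eta:\eta\ge\xi\}$.

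Next choose for each $\eta<\lambda$ an ordinal $\gamma_\eta\le\alpha$, a point $w_\eta\in G_\eta\cap\Delta_{\gamma_\eta+1}$, and a countable set $L_\eta\subseteq G_\eta\cap(w_\eta+\Delta_{\gamma_\eta})$. Using the cofinal family we arrange the following.
\begin{enumerate}[series=conditions]
\item\label{book} If $0\le\gamma\le\alpha$, $w\in\Delta_{\gamma+1}$, and $L\subseteq w+\Delta_\gamma$ is countable, then $\gamma_\eta=\gamma$ and $L\subseteq L_\eta$ for unboundedly many $\eta$.
\end{enumerate}
This property persists in ccc extensions. Finally, write $\{-1\}\cup\alpha$ as a nondecreasing union of finite sets $\Gamma_n$, each containing $-1$.

Call $I\subseteq\lambda$ {\it closed\/} if $z_\eta\cup w_\eta\subseteq I$ for all $\eta\in I$. Ordinals are closed, and so are unions and intersections of closed sets. Every finite set lies in a finite closed set. If $I$ is closed then $\{y_\eta:\eta\in I\}$ is a basis of $G_I$. Let $\rho_I:G\to G_I$ be the projection that sends the remaining $y_\eta$ to $0$.

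\begin{definition}
A condition $p\in\PP=\PP^\alpha$ consists of an integer $n_p\ge1$, a finite closed set $F_p$, and the following objects for each $\eta\in F_p$, where $G_p=G_{F_p}$: a set $T^p_\eta\subseteq L_\eta\cap G_p$, and a rational valued prenorm $\nu^p_\eta$ on $G_p$ such that
\begin{enumerate}[resume=conditions]
\item\label{vanish} $\nu^p_\eta(y_\zeta)=0$ whenever $\zeta\in F_p$ and $\zeta>\eta$.
\end{enumerate}
Call $(\eta,t)$ a new pair of $q$ over $p$, and $t$ a new term, if $\eta\in F_p$ and $t\in T^q_\eta\setminus T^p_\eta$. Put $q\le p$ if $n_q\ge n_p$, $F_q\supseteq F_p$, each $T^q_\eta$ and $\nu^q_\eta$ with $\eta\in F_p$ extends its counterpart in $p$, and
\begin{enumerate}[resume=conditions]
\item\label{tiny} $\nu^q_\beta(t)\le1/n_p$ for every $\beta\in F_p$ and every new term $t$;
\item\label{indep} if $\delta\in\Gamma_{n_p}$, $1\le j\le n_p$, and $(\eta_1,t_1),\dots,(\eta_j,t_j)$ are distinct new pairs with all $\gamma_{\eta_i}>\delta$, then $t_1+\dots+t_j\notin G_p+\Delta_\delta$.
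\end{enumerate}
\end{definition}

The order is transitive. Indeed, let $r\le q\le p$ and consider a sum as in~\ref{indep} for $r$ over $p$. If none of its pairs is new over $q$, use $q\le p$. Otherwise the terms that are new over $q$ have a sum outside $G_q+\Delta_\delta$, while the other terms lie in $G_q$.

Given $p$, an integer $n\ge n_p$, and a finite closed $F\supseteq F_p$, define the {\it trivial extension\/} $q\le p$ with $n_q=n$ and $F_q=F$ as follows. For $\eta\in F_p$ put $T^q_\eta=T^p_\eta$ and $\nu^q_\eta=\nu^p_\eta\circ\rho_{F_p}$. For the other $\eta\in F$ put $T^q_\eta=\varnothing$ and $\nu^q_\eta=0$.

For $\xi<\lambda$ let $\PP_\xi=\{p\in\PP:F_p\subseteq\xi\}$, a set of size less than $\lambda$. Let $p|\xi\in\PP_\xi$ be obtained from $p$ by keeping $n_p$, replacing $F_p$ by $F_p\cap\xi$, and restricting the prenorms. This map preserves the order, and $p\le p|\xi$.

\begin{lemma}\label{amalgam}
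Let $p\in\PP$, $q\in\PP_\xi$, and $q\le p|\xi$. There is an $r\le p$ with $r|\xi=q$. Suppose in addition that $\eta\in F_p\setminus\xi$, $a\in G_q$, $y\in Y_\xi\cap G_p$, $a+y\in L_\eta$, and
\begin{itemize}
\item $\nu^q_\beta(a)\le1/n_p$ for all $\beta\in F_p\cap\xi$;
\item $a\notin u+G_{p|\xi}+\Delta_\delta$ whenever $\delta\in\Gamma_{n_p}$, $\delta<\gamma_\eta$, and $u$ is a (possibly empty) sum of at most $n_p$ new terms of $q$ over $p|\xi$.
\end{itemize}
Then $r$ can be chosen with $a+y\in T^r_\eta\setminus T^p_\eta$.
\end{lemma}
\begin{proof}
Put $n_r=n_q$ and $F_r=F_p\cup F_q$. Take $T^r_\beta$ from $q$ if $\beta<\xi$, and from $p$ otherwise. For the second assertion also add $a+y$ to $T^r_\eta$. We have
$$(G_p+\Delta_\delta)\cap G_\xi\subseteq G_{p|\xi}+\Delta_\delta.$$
Hence~\ref{indep} holds for $r$ over $p$. For sums without the pair $(\eta,a+y)$ it follows from $q\le p|\xi$. For sums with this pair it follows from $y\in G_p$ and the assumption on $a$. In particular $a+y\notin G_p$, so this term is new.

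For $\beta\in F_q$ put $\nu^r_\beta=\nu^q_\beta\circ\rho_\xi$. It satisfies~\ref{vanish}. If $\beta\in F_p\cap\xi$, it extends $\nu^p_\beta$ by~\ref{vanish} for $p$, and it satisfies~\ref{tiny} because $\rho_\xi(a+y)=a$.

For $\beta\in F_p\setminus\xi$ let $\nu^r_\beta(g)$ be the minimum of $1$ and of all the numbers
$$\nu^p_\beta(g+t_1+\dots+t_j)+j/n_p,$$
where $j\ge0$, the $t_i$ are new terms of $r$ over $p$, and $g+t_1+\dots+t_j\in G_p$. This is a rational valued prenorm that satisfies~\ref{tiny}. Only distinct terms and $j\le n_p$ matter in the minimum. For $g\in G_p$, condition~\ref{indep} with $\delta=-1$ then leaves only $j=0$. So $\nu^r_\beta$ extends $\nu^p_\beta$. It satisfies~\ref{vanish}, since every $\zeta\in F_r$ above $\beta$ is in $F_p$.
\end{proof}

Thus $p\mapsto p|\xi$ is a projection and $\PP_\xi$ is a complete suborder of $\PP$. Let $\G$ be $\PP$-generic and $\G_\xi=\G\cap\PP_\xi$. Then $\G$ is generic over $V[\G_\xi]$ for $\PP/\G_\xi=\{p:p|\xi\in\G_\xi\}$.

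Put $\nu_\eta=\bigcup_{p\in\G}\nu^p_\eta$ and $T_\eta=\bigcup_{p\in\G}T^p_\eta$. Give $G$ the group topology with basic neighborhoods
$$U(E,m)=\{g:\nu_\beta(g)<1/m\text{ for all }\beta\in E\},\qquad E\in[\lambda]^{<\omega},\ m\ge1.$$
It is Hausdorff by genericity: if the largest index of a trivial extension is new, its prenorm may be replaced by the one equal to $1$ off $0$. By~\ref{vanish}, each neighborhood of $0$ contains some $Y_\xi$. It follows that $G$ has pseudocharacter and weight $\lambda$.

By~\ref{tiny} each $T_\eta$ is finite or converges to $0$. So for $p\in\G$ the set
$$K_p=G_p+\sum\nolimits^{n_p}\Bigl(\{0\}\cup\bigcup_{\eta\in F_p}T_\eta\Bigr)$$
is countable and compact. These sets grow as $p$ decreases, and any finite sum of them lies in another one. If $\eta\in F_p$ and $\gamma_\eta\le\delta$ then $T_\eta\subseteq G_p+\Delta_\delta$. Together with~\ref{indep} this gives the following.
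\begin{enumerate}[resume=conditions]
\item\label{star} Let $p\in\G$, $\delta\in\Gamma_{n_p}$, and $j\le n_p$. Let $(\eta_i,t_i)$, $1\le i\le j$, be distinct pairs with $\eta_i\in F_p$ and $t_i\in T_{\eta_i}\setminus T^p_{\eta_i}$. If $t_1+\dots+t_j\in G_p+\Delta_\delta$ then $\gamma_{\eta_i}\le\delta$ for all $i$.
\end{enumerate}

In further extensions $G$ keeps the same basic neighborhoods. The next proof is a $\Delta$-system argument of the kind familiar from forcing hereditarily separable spaces.

\begin{lemma}\label{tight}
$\PP$ is Knaster, and $G$ has countable tightness in every extension of $V[\G]$ by a Knaster poset.
\end{lemma}
\begin{proof}
Let $p_i\in\PP$, $i<\omega_1$, and write $F_i=F_{p_i}$. Thin out so that the $F_i$ form a $\Delta$-system of sets of equal size, and so that $n_{p_i}$ and the sets $T^{p_i}_\eta$ with $\eta$ in the root do not depend on $i$. This uses the countability of $L_\eta$. Thin out again so that for $i<j$ the order isomorphism $\sigma:F_j\to F_i$ fixes the root and satisfies
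$$\sigma(\beta)\le\beta,\qquad \nu^{p_j}_\beta=\nu^{p_i}_{\sigma(\beta)}\circ\hat\sigma\ \text{ on }G_{p_j}\qquad(\beta\in F_j).$$
Here $\hat\sigma:G_{F_i\cup F_j}\to G_{F_i}$ is the homomorphism that fixes $G_{F_i}$ and sends $y_\zeta$ to $y_{\sigma(\zeta)}$ for $\zeta\in F_j$.

Define $r$ with $F_r=F_i\cup F_j$, keeping the integer and the sets $T_\eta$ of $p_i$ and $p_j$. Put $\nu^r_\beta=\nu^{p_i}_{\sigma(\beta)}\circ\hat\sigma$ for $\beta\in F_j$, and $\nu^r_\beta=\nu^{p_i}_\beta\circ\rho_{F_i}$ for $\beta\in F_i\setminus F_j$. Condition~\ref{vanish} holds because $\sigma$ preserves the order and $\sigma(\beta)\le\beta$. There are no new terms, so $r\le p_i,p_j$. Hence $\PP$ is Knaster.

We claim that $V[\G]$ satisfies the following.
\begin{enumerate}[resume=conditions]
\item\label{twin} If $a_i\in U(E_i,m_i)$ for all $i<\omega_1$, then $a_i\in U(E_j,m_j)$ for some $i<j$.
\end{enumerate}
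Below a condition forcing a counterexample, choose $p_i$ deciding $a_i$, $E_i$, and $m_i$, with $a_i\in G_{p_i}$ and $E_i\subseteq F_i$. Thin out as above, also arranging $m_i=m_j$ and $\sigma[E_j]=E_i$. Then $\nu^r_\beta(a_i)=\nu^{p_i}_{\sigma(\beta)}(a_i)<1/m_j$ for all $\beta\in E_j$, a contradiction.

Knaster posets preserve~\ref{twin}: decide the $i$-th term of a counterexample by a condition $q_i$, and apply~\ref{twin} to an uncountable set of indices on which the $q_i$ are pairwise compatible. Finally, suppose that $0\in\overline A$ but $0$ is in the closure of no countable subset of $A$. Recursively choose $U(E_j,m_j)$ missing $\{a_i:i<j\}$, and $a_j\in A\cap U(E_j,m_j)$. This contradicts~\ref{twin}.
\end{proof}

For the next four lemmas work in a $\lambda$-small extension $V'$ of $V[\G]$ by a Knaster poset. For $0\le\gamma\le\alpha$ call $A\subseteq G$ {\it $\gamma$-wide\/} if
$$0\in\overline{A\setminus(K_p+\Delta_\delta)}\quad\text{for all }p\in\G\text{ and }-1\le\delta<\gamma.$$

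\begin{lemma}\label{hit}
Let $A_m$, $m\in\omega$, be countable $\gamma$-wide subsets of a coset $z+\Delta_\gamma$. There is a $\xi<\lambda$ such that each $y\in Y_\xi\cap(z+\Delta_{\gamma+1})$ is the limit of a sequence $\langle a_m:m\in\omega\rangle$ with $a_m\in A_m$.
\end{lemma}
\begin{proof}
The sequence $\langle A_m\rangle$ lies in some $V[\G][\HH]$, where $\HH$ is generic for a poset on an ordinal below $\lambda$. By ccc there is a $\xi<\lambda$ such that this poset and a name for the sequence lie in $V[\G_\xi]$, and all $A_m\subseteq G_\xi$. By the product lemma $\G$ is $\PP/\G_\xi$-generic over $V[\G_\xi][\HH]$, and this model contains $\langle A_m\rangle$.

Given $y$, use~\ref{book} with $w=z+y$ to find $\eta\ge\xi$ with $\gamma_\eta=\gamma$ and $A_m+y\subseteq L_\eta$ for all $m$. Fix $m$ and any $p\in\PP/\G_\xi$ with $\eta\in F_p$ and $y\in G_p$. Let $\delta$ be the largest element of $\Gamma_{n_p}$ below $\gamma$. Since $A_m$ is $\gamma$-wide, there is an
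$$a\in\bigl(A_m\cap U(F_p\cap\xi,n_p)\bigr)\setminus(K_{p|\xi}+\Delta_\delta).$$
Take $q\in\G_\xi$ with $q\le p|\xi$ and $a\in G_q$. Lemma~\ref{amalgam} gives an $r\le p$ in $\PP/\G_\xi$ with $a+y\in T^r_\eta\setminus T^p_\eta$.

By genericity $T_\eta\cap(A_m+y)$ is infinite for each $m$. Choose distinct $t_m\in T_\eta\cap(A_m+y)$. Then $t_m+y\in A_m$ and $t_m+y\to y$.
\end{proof}

\begin{lemma}\label{dich}
Let $A\subseteq G$ be countable and $0\in\overline A$. Then either $0\in\overline{A\cap K_p}$ for some $p\in\G$, or $Y_\xi\cap(z+\Delta_1)\subseteq[A]_1$ for some $z\in G$ and $\xi<\lambda$.
\end{lemma}
\begin{proof}
Let $\U\ni A$ be an ultrafilter on $G$ converging to $0$. Let $\gamma\ge-1$ be least such that $K_p+\Delta_\gamma\in\U$ for some $p\in\G$. If $\gamma=-1$ the first alternative holds.

Otherwise assume $A\subseteq K_p+\Delta_\gamma$, and for $a\in A$ choose $k(a)\in K_p$ with $a+k(a)\in\Delta_\gamma$. Let $z\in K_p$ be the $\U$-limit of $k(a)$, and let $\langle O_m\rangle$ be a decreasing base at $z$ in the compact metrizable space $K_p$. Put
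$$b(a)=a+k(a)+z\in z+\Delta_\gamma,\qquad A_m=\{b(a):k(a)\in O_m\}.$$
Then $b(a)\to0$ along $\U$. For $q\in\G$ and $\delta<\gamma$ we have $b(a)\notin K_q+\Delta_\delta$ for $\U$-most $a$, since otherwise $K_q+K_p+K_p+\Delta_\delta\in\U$, contrary to the choice of $\gamma$. So each $A_m$ is $\gamma$-wide.

Take $\xi$ from Lemma~\ref{hit}. Each $y\in Y_\xi\cap(z+\Delta_1)$ is the limit of points $b(a_m)$ with $k(a_m)\in O_m$. Since $k(a_m)\to z$, also $a_m\to y$.
\end{proof}

Note that $Y_\xi\cap(z+\Delta_1)$ is uncountable. It contains $y_\zeta$ whenever $\zeta\ge\xi$, $z_\zeta=z$, and $\ell(\zeta)=0$.

\begin{lemma}\label{lower}
$\Delta_0$ is dense in $G$, and $[\Delta_0]_\gamma\subseteq\Delta_\gamma$ for all $\gamma\le\alpha$.
\end{lemma}
\begin{proof}
Given $z\in G$ and a neighborhood $U$ of $0$, take a large $\zeta$ with $z_\zeta=z$ and $\ell(\zeta)=0$. Then $\{\zeta\}=z+y_\zeta\in\Delta_0\cap(z+U)$.

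For the second assertion it suffices to show $[\Delta_\gamma]_1\subseteq\Delta_{\gamma+1}$ for $0\le\gamma<\alpha$. Let $d_k\in\Delta_\gamma$ converge to $x\notin\Delta_\gamma$, and put $A=\{d_k+x:k\in\omega\}$. As $[A]_1$ is countable, Lemma~\ref{dich} shows that infinitely many $d_k+x$ lie in one $K_p$. After passing to a subsequence and collecting the constant summands,
$$d_k+x=g+t_{1,k}+\dots+t_{j,k},$$
where $j\le n_p$ and each $\langle t_{i,k}:k\in\omega\rangle$ is a one-to-one sequence in some $T_{\eta_i}$ with $\eta_i\in F_p$. Taking limits gives $g=0$.

Choose $q\le p$ in $\G$ with $x\in G_q$ and $\gamma\in\Gamma_{n_q}$. Then choose $k$ with $t_{i,k}\notin G_q$ for all $i$. Cancel repeated pairs $(\eta_i,t_{i,k})$ in the sum. Since $d_k+x\in G_q+\Delta_\gamma$, property~\ref{star} shows that each remaining pair has $\gamma_{\eta_i}\le\gamma$. Its term therefore lies in $L_{\eta_i}\subseteq\Delta_{\gamma+1}$. Hence $x\in\Delta_{\gamma+1}$.
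\end{proof}

\begin{lemma}\label{order}
$G$ is sequential, $\so(G)=\alpha$, and every compact subspace of $G$ is Fr\'echet.
\end{lemma}
\begin{proof}
We first establish the following.
\begin{enumerate}[resume=conditions]
\item\label{wide} If $-1\le\delta<\alpha$ and $Z\in V$ is an infinite set on which $\ell=\delta+1$, then $0\in\overline{\{y_\zeta:\zeta\in Z\}\setminus(K_{p_0}+\Delta_\delta)}$ for every $p_0\in\G$.
\end{enumerate}
Given $U(E,m)$, we may assume that $E\subseteq F_{p_0}$ and $\delta\in\Gamma_{n_{p_0}}$. By genericity there are $q\le p\le p_0$ in $\G$ such that $q$ is a trivial extension of $p$ and some $\zeta\in Z$ lies in $F_q\setminus F_p$. Then $y_\zeta\in U(E,m)$.

Suppose $y_\zeta\in K_p+\Delta_\delta$. Then $y_\zeta\in t_1+\dots+t_j+G_p+\Delta_\delta$ for at most $n_p$ distinct pairs $(\eta_i,t_i)$ with $\eta_i\in F_p$ and $t_i\in T_{\eta_i}\setminus T^p_{\eta_i}=T_{\eta_i}\setminus T^q_{\eta_i}$. Property~\ref{star} for $q$ gives $\gamma_{\eta_i}\le\delta$ for all $i$. Hence all $t_i$, and so also $y_\zeta$, lie in $G_p+\Delta_\delta$. This is impossible, since $\zeta\in y_\zeta\setminus F_p$ and $\ell(\zeta)>\delta$. So~\ref{wide} holds.

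Now let $0\in\overline A$. By Lemma~\ref{tight} we may take $A$ countable. The first alternative of Lemma~\ref{dich} gives $0\in[A]_1$. Suppose the second holds with $z$. We show by induction on $1\le\gamma\le\alpha$ that
$$Y_\xi\cap(z+\Delta_\gamma)\subseteq[A]_\gamma\quad\text{for some }\xi<\lambda.$$
At limit $\gamma$ take the supremum of the earlier $\xi$. Suppose the inclusion holds for $\gamma<\alpha$ and $\xi$. Choose in $V$ a countable set $Z$ of ordinals $\zeta\ge\xi$ with $z_\zeta=z$ and $\ell(\zeta)\le\gamma$, on which $\ell$ takes each value $\delta+1$, $-1\le\delta<\gamma$, infinitely often. The set $\{y_\zeta:\zeta\in Z\}$ lies in $Y_\xi\cap(z+\Delta_\gamma)$, and it is $\gamma$-wide by~\ref{wide}. Lemma~\ref{hit}, with every $A_m$ equal to this set, gives the inclusion for $\gamma+1$.

For $\gamma=\alpha$ we obtain $0\in[A]_\alpha$. Thus $G$ is sequential and $\so(G)\le\alpha$. Lemma~\ref{lower} gives $\so(G)\ge\alpha$.

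For the last assertion it suffices, after a translation, to rule out the second alternative when $\overline A$ is compact. In that case $\overline A$ would contain a coset of $M=Y_\xi\cap\Delta_1$. Then $\overline M$ would be a compact group of countable tightness, and such groups are metrizable (see~\cite{AT}). But $M$ contains $y_\zeta$ for unboundedly many $\zeta$, so $\{0\}$ is not a $G_\delta$ in $M$.
\end{proof}

To obtain all orders at once, let $\PP^*$ be the finite support product of the posets $\PP^\alpha$, $1<\alpha<\omega_1$.

\begin{lemma}\label{all}
Let $\G^*$ be $\PP^*$-generic, and let $V'$ be a $\lambda$-small extension of $V[\G^*]$ by a Knaster poset. In $V'$, for each $1<\alpha<\omega_1$, there is a sequential boolean group of size and weight $\lambda$ and of order $\alpha$, whose compact subspaces are Fr\'echet.
\end{lemma}
\begin{proof}
Let $\G$ be the $\alpha$-th coordinate of $\G^*$. The proofs of Lemma~\ref{amalgam} and of the Knaster property apply to the other factors in $V[\G]$. So their product is Knaster there. Any set of fewer than $\lambda$ of its conditions lies in a complete suborder $\prod_{\alpha'\in I}\PP^{\alpha'}_\xi$ with $|I|,\xi<\lambda$. By Lemma~\ref{smallext}, $V'$ is a $\lambda$-small extension of $V[\G]$ by a Knaster poset, and Lemma~\ref{order} applies.
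\end{proof}

We can now prove the main result.

\begin{theorem}\label{main}
Assume GCH and let $\lambda$ be a regular uncountable cardinal. There is a ccc extension in which
\begin{enumerate}[label={\rm(\alph*)}]
\item every sequential group of pseudocharacter less than $\lambda$ is Fr\'echet or has sequential order $\omega_1$;
\item for every $1<\alpha<\omega_1$ there is a sequential boolean group of size and weight $\lambda$ and of sequential order $\alpha$.
\end{enumerate}
In particular, for every $1<\alpha<\omega_1$ the least size of a sequential group of order $\alpha$ is exactly $\lambda$.
\end{theorem}
\begin{proof}
Force with $\PP^*$. It is ccc and has size $\lambda$, so $\lambda^{<\lambda}=\lambda$ still holds. Follow it by a finite support iteration of length $\lambda^+$. At even stages add a Cohen real. At odd stages add a function dominating a family $\mathcal F\subseteq\omega^\omega$ of size less than $\lambda$, using the usual $\sigma$-centered poset on $\omega^{<\omega}\times[\mathcal F]^{<\omega}$. Standard bookkeeping treats every such family in the final model, so $\B\ge\lambda$ there.

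Lemmas~\ref{reflect} and~\ref{none} give (a). The iteration is Knaster, and it is $\lambda$-small by Lemma~\ref{smallext}. So Lemma~\ref{all} gives (b).
\end{proof}

\section{Subgroups in the Cohen model}
It remains to construct a group of order $2$ whose small sequential subgroups are all Fr\'echet. The ground model $V$ is arbitrary in this section.

Let $D=[\omega]^{<\omega}$, with the subgroups $D_n=[\omega\setminus n]^{<\omega}$ as a base at $0$. Take pairwise disjoint countably infinite sets $X_\eta,X'_\eta$, $\eta<\omega_1$. Put
$$\Lambda_\xi=\bigcup_{\eta<\xi}(X_\eta\cup X'_\eta),\qquad\Lambda=\Lambda_{\omega_1},\qquad X=\bigcup_{\eta<\omega_1}X_\eta.$$
Fix a map $e$ that sends each $X_\eta$, $\eta\ge1$, onto $\Lambda_\eta$. For $\eta\ge1$ let $Q_\eta$ be the compact group of all $u\in2^\Lambda$ that vanish outside $\Lambda_\eta\cup X_\eta$ and satisfy $u(i)=u(e(i))$ for $i\in X_\eta$. Let $Q$ be the subgroup generated by all the $Q_\eta$. Considering the last nonzero summand of an element of $Q$ gives the following.
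\begin{enumerate}[resume=conditions]
\item\label{top} For each nonzero $u\in Q$ there is an $\eta$ such that $u|X_\eta\ne0$ and $u$ vanishes outside $\Lambda_{\eta+1}$.
\end{enumerate}

A condition $p\in\RR$ consists of an $n_p\in\omega$, a finite $F_p\subseteq\omega_1\setminus\{0\}$, a finite $J_p\subseteq\Lambda$ closed under $e$, a homomorphism $\varphi_p:\mathcal P(n_p)\to2^{J_p}$, and sets $S^p_\eta\subseteq\mathcal P(n_p)$ for $\eta\in F_p$. Put $q\le p$ if each part of $q$ extends the corresponding part of $p$ and, whenever $\eta\in F_p$ and $s\in S^q_\eta\setminus S^p_\eta$, the new term $s$ lies in $D_{n_p}$ and $\varphi_q(s)$ agrees on $J_p$ with an element of $Q_\eta$.

Define $p|\xi$ by passing to $F_p\cap\xi$ and $J_p\cap\Lambda_\xi$, and let $\RR_\xi$ be the countable set of these restrictions. Any $q\le p|\xi$ in $\RR_\xi$ can be amalgamated with $p$ into an $r\le p$ with $r|\xi=q$. The only data missing are the coordinates $i\in J_p\setminus\Lambda_\xi$ of $\varphi_r$ on subsets of $n_q\setminus n_p$. We may take them to be $\varepsilon_i\theta$, where the $\varepsilon_i\in2$ are arbitrary and $\theta$ is any linear functional that vanishes on the new terms of $q$ over $p|\xi$. So restriction is a projection, and Lemma~\ref{kopp} applies to $\RR$.

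Let $\G$ now be $\RR$-generic and $\G_\xi=\G\cap\RR_\xi$. We obtain a homomorphism $\varphi:D\to2^\Lambda$ and sets $S_\eta\subseteq D$. For $p\in\G$ let $W_p$ be the span of $\bigcup_{\eta\in F_p}(S_\eta\setminus S^p_\eta)$. Call $A\subseteq D$ {\it $\xi$-free\/} if $A\cap D_n\not\subseteq W_p$ for all $n$ and all $p\in\G_\xi$.

\begin{lemma}\label{phi}
The following hold in $V[\G]$.
\begin{enumerate}[label={\rm(\alph*)}]
\item If $d_k\in W_p$ and $d_k\to0$, then all cluster points of $\langle\varphi(d_k)\rangle$ lie in $\sum_{\eta\in F_p}Q_\eta$.
\item If $\xi\ge1$ and $A\in V[\G_\xi]$ is $\xi$-free, then $A\cap S_\xi$ is infinite and the projection of $\varphi[A]$ to $2^{\Lambda\setminus\Lambda_\xi}$ is dense.
\item If $d_k\to0$ and $\langle\varphi(d_k)\rangle$ converges at all but countably many coordinates in $X$, then it has a cluster point in $Q$.
\end{enumerate}
\end{lemma}
\begin{proof}
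(a) Let $q\le p$ be in $\G$. The terms present in $q$ are subsets of $n_q$, and the later ones lie in $D_{n_q}$. So each $d\in W_p\cap D_{n_q}$ is a sum of terms from the sets $S_\eta\setminus S^q_\eta$, $\eta\in F_p$. Hence $\varphi(d)$ agrees on $J_q$ with an element of the compact set $\sum_{\eta\in F_p}Q_\eta$.

(b) Let $p\in\RR/\G_\xi$ with $\xi\in F_p$. Choose $d\in(A\cap D_{n_p})\setminus W_{p|\xi}$, and $q\le p|\xi$ in $\G_\xi$ with $d\subseteq n_q$. In the amalgamation we may take $\theta(d)=1$. Thus $\varphi_r(d)$ can be prescribed arbitrarily on $J_p\setminus\Lambda_\xi$. In particular we can make it agree on $J_p$ with an element of $Q_\xi$, and then add $d$ to $S^r_\xi$. Both assertions follow by genericity over $V[\G_\xi]$.

(c) By (a) it suffices to show that some $W_p$ contains $d_k$ for infinitely many $k$. Otherwise, for large $\xi$, every tail of the sequence is a $\xi$-free set in $V[\G_\xi]$. By (b), $\langle\varphi(d_k)\rangle$ then converges at no coordinate outside $\Lambda_\xi$.
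\end{proof}

Let $E$ be the subgroup of $D\times2^X$ consisting of all $(d,v)$ such that $v$ differs from $\varphi(d)|X$ at only countably many coordinates. Give it the subspace topology, and let $\pi:E\to D$ be the projection.

\begin{lemma}\label{noreflect}
In $V[\G]$ the group $E$ is sequential and $\so(E)=2$. If $\mathfrak d>\omega_1$ there, every sequential subgroup of $E$ of size less than $\C$ is Fr\'echet.
\end{lemma}
\begin{proof}
Let the support of $v\in2^X$ consist of one point from each $X_n$, $n<\omega$. By genericity $(0,v)$ is in the closure of $\{(d,\varphi(d)|X):d\in D\}$. If a sequence from this set converged to $(0,v)$, Lemma~\ref{phi}(c) would give $u\in Q$ with $u|X=v$, contrary to~\ref{top}. So $E$ is not Fr\'echet.

Let $A\subseteq E$ and $0\in\overline A\setminus[A]_1$. For each $\xi$ fix in $V$ a decreasing base at $0$ in $D\times2^{X\cap\Lambda_\xi}$, and let $O^\xi_m$, $m\in\omega$, be the preimages of its members in $E$. For each of the $\omega_1$ basic neighborhoods of $0$ choose a name for a point $(d,v)$ of $A$ in it. Such a point is determined by $d$ and the countable set on which $v$ differs from $\varphi(d)$. By ccc and a closing off argument, for uncountably many $\xi\ge1$ there is a countable $A^\xi\subseteq A$ such that
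\begin{itemize}
\item $A^\xi$ meets every $O^\xi_m$;
\item $v$ agrees with $\varphi(d)$ on $X\setminus\Lambda_\xi$ for each $(d,v)\in A^\xi$;
\item the projection of $A^\xi$ to $D\times2^{X\cap\Lambda_\xi}$ belongs to $V[\G_\xi]$.
\end{itemize}
Each set $A_m=\pi[A^\xi\cap O^\xi_m]$ belongs to $V[\G_\xi]$ and is $\xi$-free. Indeed, suppose that $A_m\cap D_n\subseteq W_p$ with $p\in\G_\xi$, and pick $a_k\in A^\xi\cap O^\xi_k$. By Lemma~\ref{phi}(a), $\varphi(\pi(a_k))\to0$ outside $\Lambda_\xi$. Thus $a_k\to0$, contrary to $0\notin[A]_1$.

By Lemma~\ref{phi}(b) there are $a_m\in A^\xi\cap O^\xi_m$ with distinct $\pi(a_m)\in S_\xi$. By the definition of the order on $\RR$, all cluster points of $\langle\varphi(\pi(a_m))\rangle$ lie in $Q_\xi$. Since $X_\xi$ is countable, a subsequence of $\langle a_m\rangle$ converges to a point $(0,v_\xi)$ with $v_\xi$ supported by $X_\xi$. Along any sequence of distinct $\xi$ these points converge to $0$. So $0\in[A]_2$, and $E$ is sequential of order $2$.

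Now let $\mathfrak d>\omega_1$, and let $E'$ be a sequential subgroup of $E$ that is not Fr\'echet. Take $A$ as above inside $E'$, and fix one of the sets $A^\xi$. Enumerate $X'_\xi$ in type $\omega$ and let $x\in2^{X'_\xi}$. Let $B_m$ consist of those $a\in A^\xi\cap O^\xi_m$ for which $\varphi(\pi(a))$ agrees with $x$ on the first $m$ points of $X'_\xi$. Lemma~\ref{phi}(b) gives $0\in\overline{B_m}$. Since $E$ has character at most $\omega_1<\mathfrak d$, there are finite sets $B'_m\subseteq B_m$ whose union $B$ has $0$ in its closure.

The set $B$ is not closed in $E'$, so some sequence $\langle a_k\rangle$ in $B$ converges to a point of $E'\setminus B$. Its terms come from sets $B_m$ with $m\to\infty$. So the limit has the form $(0,v_x)$, and $\varphi(\pi(a_k))$ converges to $x$ on $X'_\xi$ and to $v_x$ on $X\setminus\Lambda_\xi$. By Lemma~\ref{phi}(c), some $u_x\in Q$ has these two restrictions.

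If $v_x=v_{x'}$ then $u_x+u_{x'}$ vanishes on $X\setminus\Lambda_\xi$. By~\ref{top} it also vanishes on $X'_\xi$, so $x=x'$. Hence $|E'|\ge\C$.
\end{proof}

\begin{theorem}\label{cohen}
Let $V$ be any model of ZFC and $\kappa>\C^V$ a cardinal. After adding $\kappa$ Cohen reals to $V$,
\begin{enumerate}[label={\rm(\alph*)}]
\item no sequential group of countable pseudocharacter has an intermediate sequential order;
\item for every $1<\alpha<\omega_1$ there is a sequential group of size $\omega_1$ and order $\alpha$ whose compact subspaces are all Fr\'echet;
\item there is a sequential group of order $2$ whose sequential subgroups of size less than $\C$ are all Fr\'echet.
\end{enumerate}
\end{theorem}
\begin{proof}
Lemmas~\ref{reflect} and~\ref{none} with $\lambda=\omega_1$ give (a). For $\lambda=\omega_1$ the poset $\PP^*$ is the union of the continuous chain of countable complete suborders $\prod_{1<\alpha<\xi}\PP^\alpha_\xi$. By Lemma~\ref{kopp} the model is an extension by $\PP^*$ followed by $\Fn(\kappa,2)$, so Lemma~\ref{all} gives (b). It is also an extension by $\Fn(\kappa,2)$ followed by $\RR$, and it satisfies $\mathfrak d\ge\kappa>\omega_1$. So Lemma~\ref{noreflect} gives (c).
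\end{proof}

Theorem~\ref{cohen} applies to the model of~\cite{S}. In the group of order $2$ from (b), $\overline{A\cap K}\subseteq[A]_1$ for every set $A$ and every compact $K$. Taking $A$ with $[A]_1\ne\overline A$ answers Question~1 of~\cite{S} affirmatively. The group in (c) has no sequential subgroup of size $\omega_1$ and intermediate order, which answers Question~2 of~\cite{S} negatively.

If there is a group of intermediate order, there is one of size at most $\C$, namely the closure of a suitable countable subgroup. Our method uses $\lambda=\B<\C$, so it does not settle the following.

\begin{question}
Can the least size of a sequential group of intermediate order be a singular cardinal? Can it be $\C$?
\end{question}

\end{document}
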